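\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal{E}}

\title{The Corruption Threshold of Majority Dynamics with Many Opinions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The 3-Majority and 2-Choices dynamics are two basic models of how a population reaches consensus. We ask how many vertices an adversary must corrupt in each round to keep $n$ vertices, holding $k$ opinions, from agreeing. The best previous guarantee, due to Ghaffari and Lengler, allows $O(\sqrt n/k^{3/2})$ corruptions and says nothing once $k$ exceeds $n^{1/3}$.

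We show that 3-Majority withstands $c\sqrt n$ corruptions per round for every $k$, and still reaches near-consensus in $O(\min\{k\log n,\sqrt n\})$ rounds. For 2-Choices the tolerance is $c\sqrt{n/k}$. A feedback attack shows that both bounds are optimal up to constants, the first for all $k\ge\log n$ and the second for $\log n\le k\le cn/\log n$. The proofs treat each pair of leading opinions as a corrupted two-spin system.
\end{abstract}

\maketitle

\section{Introduction}
A population can agree on one of many options through very simple local behavior. In the 3-Majority dynamics, each vertex repeatedly looks at three random vertices and follows their majority. In the 2-Choices dynamics, it looks at two and follows them if they agree. These rules are studied both as models of opinion formation and as lightweight consensus protocols; see the survey~\cite{BCN}. A main reason for their appeal is that they appear to keep working while an adversary tampers with some of the vertices.

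For two opinions this is well understood. Doerr, Goldberg, Minder, Sauerwald and Scheideler~\cite{DGMSS} showed that near-consensus is reached in $O(\log n)$ rounds even if order $\sqrt n$ opinions are altered in every round. For $k$ opinions the known guarantees deteriorate quickly. Becchetti, Clementi, Natale, Pasquale and Trevisan~\cite{BCNPT} proved that 3-Majority tolerates $O(\sqrt n/(k^{5/2}\log n))$ corruptions per round when $k$ is at most a small power of $n$. Ghaffari and Lengler~\cite{GL} improved this to $O(\sqrt n/k^{3/2})$, with convergence in $O(k\log n)$ rounds. Their result holds for 3-Majority when $k=O(n^{1/3}/\sqrt{\log n})$ and for 2-Choices when $k=O(\sqrt{n/\log n})$.

Later progress has concerned the uncorrupted process. Following work of Berenbrink et al.~\cite{BCEKMN} and Cooper et al.~\cite{CMRSS}, Shimizu and Shiraga~\cite{SS} showed that, up to logarithmic factors, the consensus time is $\min\{k,\sqrt n\}$ for 3-Majority and $k$ for 2-Choices. D'Archivio~\cite{DA} refined these bounds in terms of the largest initial frequency. The adversarial setting was left open in~\cite{SS}, and to our knowledge the tolerance in~\cite{GL} has not been improved. Does an abundance of opinions really make these dynamics more fragile? And what is the true number of corruptions that they withstand?

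Our starting point is the work of Chin, Moitra, Mossel and Sandon~\cite{CMMS} on corrupted Glauber dynamics. They showed that in the low temperature mean field Ising model, slightly more than $\sqrt n$ corrupted vertices can hold the magnetization near its unstable zero for a very long time by pushing against whichever spin leads. The scale $\sqrt n$ is where the adversary's control overtakes the random fluctuations. In the other direction, they limited the effect of corruption at high temperature through a drift argument that compares corrupted and uncorrupted updates. We adapt both ideas to a system with many unstable directions.

\subsection{Our Contributions}
We determine the corruption threshold of both dynamics. For 3-Majority it does not decrease with the number of opinions at all. For 2-Choices it decreases like $k^{-1/2}$.

The following heuristic explains the answer. Suppose that $k$ opinions are nearly tied. The difference between the counts of two of them behaves like the magnetization in~\cite{CMMS}, slowed down by a factor of $k$. It doubles in about $k$ rounds, and over this time it accumulates noise of size $\sqrt n$ under 3-Majority and $\sqrt{n/k}$ under 2-Choices. Holding one pair together therefore costs only a $1/k$ fraction of this amount per round. This is the obstacle for an analysis that follows one pair at a time. To stop the dynamics, however, the adversary must hold a constant fraction of the $k$ opinions together, and the factor of $k$ is recovered.

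We make this rigorous with a logarithmic energy that measures how tightly the leading opinions are packed, summed over all pairs. It decreases in expectation whenever the leaders are nearly tied, and one vertex has little effect on it. When the leaders are not nearly tied, we measure progress by the squared $\ell^2$ norm of the frequencies. This norm is a central tool in~\cite{CMRSS,SS}, and differences between pairs of opinions are tracked in~\cite{GL,SS}. We truncate the norm in the manner of Huber's loss, so that the adversary gains nothing by concentrating on a few large opinions. The passage from drift to hitting times uses the classical exponential supermartingale method~\cite{Hajek}.

\subsection{Main Results}
We work with the standard dynamic adversary of~\cite{DGMSS,BCNPT,GL}.

\begin{definition}[Corrupted Dynamics]\label{def: corrupted}
In the $F$-corrupted version of a dynamics, each round consists of an ordinary update of all vertices, after which an adversary changes the opinions of at most $F$ vertices. The adversary knows the entire history, including the update that has just occurred. It may choose different vertices in different rounds and may use opinions that have never appeared before.
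\end{definition}

\begin{remark}
An adversary that overrides the updates of a fixed set of $F$ vertices, as in~\cite{CMMS}, is a special case.
\end{remark}

The adversary can always keep $F$ vertices in dissent, so the best possible outcome is agreement among roughly $n-F$ vertices. We call this near-consensus.

\begin{theorem}
Start from any configuration with at most $k$ opinions, and let $c$ be a small absolute constant. With high probability, $c\sqrt n$-corrupted 3-Majority reaches a lasting near-consensus in $O(\min\{k\log n,\sqrt n\})$ rounds. If $k\le cn$, then $c\sqrt{n/k}$-corrupted 2-Choices does so in $O(k\log n)$ rounds.
\end{theorem}

The precise statement is Theorem~\ref{thm: consensus}. It improves the tolerance in~\cite{GL} by a factor of $k^{3/2}$ for 3-Majority and by a factor of $k$ for 2-Choices. For 3-Majority it also removes the restriction on $k$. Even for $F=0$, the bound of $O(\sqrt n)$ rounds removes the logarithmic factors from the bound in~\cite{SS}. Our second result shows that the tolerances cannot be raised by more than a constant.

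\begin{theorem}
For every $k\ge\log n$, there is a configuration with at most $k$ opinions from which $C\sqrt n$ corruptions per round keep 3-Majority away from consensus for $n^{10}$ rounds. For $\log n\le k\le cn/\log n$, the same holds for 2-Choices with $C\sqrt{n/k}$ corruptions per round.
\end{theorem}

This follows from Theorem~\ref{thm: polarization}, which also covers $k<\log n$ at the cost of a factor $\sqrt{(\log n)/k}$.

One may further require that the winning opinion be present at the start. This is automatic if the adversary is confined to the initial opinions. For an unrestricted adversary we prove it under an extra condition, which includes the whole range treated in~\cite{GL}, up to the choice of constants.

\begin{theorem}
If in addition $k\le c\sqrt{n/\log n}$ and $F\le cn/k^2$, then with high probability the winning opinion is one of the initial opinions.
\end{theorem}

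See Theorem~\ref{thm: validity}. We make no claim about the identity of the winner outside this range.

\subsection{Future Questions}
For $k<\log n$ our two bounds differ by a factor of $\sqrt{(\log n)/k}$. We expect that the larger one is the threshold for convergence in polynomial time, because rare large fluctuations eventually defeat a weaker adversary.

It would also be interesting to find the threshold for other rules with many opinions, such as $h$-Majority for growing $h$, the undecided state dynamics, or Glauber dynamics for the mean field Potts model. Finally, our potentials depend only on the counts of the opinions. Do the same thresholds hold on expander graphs, where the counts no longer form a Markov chain?

\section{Preliminaries}
A configuration assigns to each of $n$ vertices an opinion from a countable set. We write $\alpha_i$ for the fraction of vertices with opinion $i$, and $\gamma=\sum_i\alpha_i^2$.

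\begin{definition}[3-Majority and 2-Choices]
In each round, all vertices independently sample vertices uniformly with replacement from the whole population. In 3-Majority a vertex takes three samples. It adopts the opinion of the first two if they agree, and that of the third otherwise. In 2-Choices it takes two samples. It adopts their opinion if they agree, and keeps its own otherwise.
\end{definition}

The first rule has the same law as taking the majority of three samples with ties broken at random. Call a vertex \emph{active} if it adopts a sampled opinion. This has probability $\sigma$, where $\sigma=1$ for 3-Majority and $\sigma=\gamma$ for 2-Choices.

\subsection*{Notation}
Given the current frequencies $\alpha$, we write $\alpha'$ for the frequencies after the next uncorrupted update and $\tilde\alpha$ for those after the adversary's reply. The corrupted trajectory is $(\tilde\alpha_t)_{t\ge0}$, and $f=F/n$. One-step expectations are conditional on the past. The letters $c,C$ denote positive absolute constants that may change from line to line, and $n$ is assumed to be large.

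\medskip
Both dynamics have the same mean,
\begin{equation}\label{eq: mean}
p_i:=\E\alpha_i'=\alpha_i(1+\alpha_i-\gamma),\qquad\text{so that}\qquad p_i-p_l=(\alpha_i-\alpha_l)(1+\alpha_i+\alpha_l-\gamma).
\end{equation}
Let $\xi_i=\alpha_i'-p_i$ and $v_i=\Var\xi_i$. Then $n\xi_i$ is a sum of independent centered Bernoulli variables. In 2-Choices a vertex leaves opinion $i$ with probability at most $\gamma$ and joins it with probability $\alpha_i^2$. Therefore
\begin{equation}\label{eq: variance}
v_i\le\frac{2\alpha_i}{n}\ \text{ (3-Majority)},\qquad v_i\le\frac{\alpha_i(\gamma+\alpha_i)}{n}\ \text{ (2-Choices)},\qquad \sum_iv_i\le\frac{2\sigma}{n}.
\end{equation}
Expanding the fourth moment and then using Cauchy--Schwarz gives
\begin{equation}\label{eq: moments}
\E\xi_i^4\le 3v_i^2+v_i/n^2,\qquad \E|\xi_i|^3\le v_i\,(2\sqrt{v_i}+1/n).
\end{equation}

We call a function $\Psi$ of the frequencies \emph{$b$-Lipschitz} if changing the opinion of one vertex changes $\Psi$ by at most $b/n$. For such functions a corrupted step can be compared with an uncorrupted one.

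\begin{lemma}\label{lemma: step}
If $\Psi$ is $b$-Lipschitz and $0\le\theta\le n/b$, then
\[ \log\E e^{\theta(\Psi(\tilde\alpha)-\Psi(\alpha))}\le\theta\big(\E\Psi(\alpha')-\Psi(\alpha)\big)+\frac{\theta^2b^2\sigma}{n}+\theta bf. \]
\end{lemma}

\begin{proof}
We have $\Psi(\tilde\alpha)\le\Psi(\alpha')+bf$. Reveal the updates of the vertices one at a time and consider the Doob martingale of $\Psi(\alpha')$. Each increment is at most $b/n$ in absolute value. An inactive vertex keeps its opinion, so each increment has conditional variance at most $\sigma b^2/n^2$. Now apply $e^x\le1+x+x^2$, valid for $|x|\le1$, to each of the $n$ increments.
\end{proof}

\begin{definition}[Truncated Norm]
For $0<A\le4/3$ let $\psi_A(x)=x^2-(x-A)_+^2$ and $\Gamma_A(\alpha)=\sum_i\psi_A(\alpha_i)$.
\end{definition}

The function $\psi_A$ is convex, increases with $A$, and satisfies $\psi_A'(x)=2\min\{x,A\}$ and $\psi_A(x)\ge x\min\{x,A\}$ for $x\ge0$. Hence $\Gamma_A$ is $2A$-Lipschitz and $0\le\Gamma_A\le\min\{\gamma,2A\}$. Its drift is governed by the quantities
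\[ u_i=\min\{\alpha_i,A\},\qquad \bar u=\sum_i\alpha_iu_i,\qquad V=\sum_i\alpha_i(\alpha_i-\gamma)u_i=\sum_i\alpha_i(\alpha_i-\bar u)(u_i-\bar u). \]
Every term of the last sum is nonnegative, since $\bar u\le A$.

\begin{lemma}\label{lemma: norm}
We have $\E\Gamma_A(\alpha')\ge\Gamma_A(p)\ge\Gamma_A(\alpha)+2V$. If $\Gamma_A(\alpha)<A/2$, then $\bar u<A/2$ and
\[ \sum_i\alpha_i(u_i-\bar u)^2\le V,\qquad \sum_{i:\,\alpha_i>A}\alpha_i^2\le\frac{4V}{A},\qquad \bar u\le\gamma\le\bar u+\frac{4V}{A}. \]
In this case also $\gamma\le5/6$, and $\gamma\le1/2$ if $A\le1/2$.
\end{lemma}

\begin{proof}
The first claim follows from convexity and \eqref{eq: mean}. Suppose $\Gamma_A(\alpha)<A/2$. Then $\bar u\le\Gamma_A(\alpha)<A/2$. The $i$th term of $V$ is at least $\alpha_i(u_i-\bar u)^2$, and it is at least $\alpha_i\cdot\frac{\alpha_i}{2}\cdot\frac A2$ when $\alpha_i>A$. This gives the first two inequalities. The third follows from $\gamma-\bar u=\sum_i\alpha_i(\alpha_i-A)_+$. Finally, $a=\max_i\alpha_i$ satisfies $a\min\{a,A\}<A/2$, so $\gamma\le a\le\max\{1/2,\sqrt{A/2}\}$.
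\end{proof}

\section{Consensus Despite Corruption}
In this section we show that an adversary below the threshold cannot prevent near-consensus.

\begin{theorem}\label{thm: consensus}
There are absolute constants $c,C>0$ with the following property. Let $k\ge2$, start from any configuration with at most $k$ opinions, and suppose that one of the following holds:
\begin{enumerate}
\item the dynamics is 3-Majority, $F\le c\sqrt n$, and $T=C\min\{k\log n,\sqrt n\}$;
\item the dynamics is 2-Choices, $k\le cn$, $F\le c\sqrt{n/k}$, and $T=Ck\log n$.
\end{enumerate}
Then for every adversary, with probability at least $1-n^{-10}$, a single opinion is held by all but $F+C\log n$ vertices at every time $t\in[T,n^{10}]$. If $F=0$, it is held by all vertices at these times.
\end{theorem}

The proof raises $\Gamma_A$ through a sequence of doubling scales $A$. We say that $\alpha$ is \emph{at scale $A$} if $A/8\le\Gamma_A(\alpha)<A/2$. The main task is to show that the dynamics cannot linger at one scale.

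\subsection{The Energy of a Tie}
Fix $A\le4/3$, and set
\[ \kappa=\begin{cases}1&\text{for 3-Majority},\\ A&\text{for 2-Choices},\end{cases}\qquad w=M\sqrt{\kappa/n}. \]
Here $M\ge1$ is an absolute constant chosen below. Up to the factor $M$, the width $w$ is the noise that one frequency accumulates in $1/A$ rounds. We always assume $w\le A$, which implies $\kappa n\ge1$ and hence $nw\ge M$.

Fix a smooth nondecreasing function $\chi_0:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1/20]$ and $1$ on $[1/10,\infty)$. Define
\begin{gather*}
\chi(x)=\chi_0(x/A),\qquad L(x)=\log\Big(1+\frac{A^2}{w^2+x^2}\Big),\qquad h(x,y)=\chi(x)\chi(y)L(x-y),\\
\cE(\alpha)=A\sum_{i\ne l}h(\alpha_i,\alpha_l),
\end{gather*}
where the sum is over ordered pairs.

The $j$th derivative of $\log(r^2+x^2)$ is bounded by $2(j-1)!/r^j$, and $0\le L\le L(0)\le2A/w$. It follows that
\begin{equation}\label{eq: derivatives}
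\text{all partial derivatives of $h$ of order $j\in\{1,2,3\}$ are bounded by $C/w^j$.}
\end{equation}
At most $20/A$ opinions have $\chi(\alpha_i)\ne0$. Thus $0\le\cE\le400L(0)/A$, and $\cE$ is $(C/w)$-Lipschitz. The next lemma says that the energy decreases unless the truncated norm is already growing quickly.

\begin{lemma}\label{lemma: energy}
There are absolute constants $M\ge1$, $\epsilon\in(0,10^{-6}]$ and $c_1,C_1>0$ such that, if $w\le\epsilon A$ and $\alpha$ is at scale $A$, then
\[ \E\cE(\alpha')-\cE(\alpha)\le-c_1+C_1V/A^2. \]
\end{lemma}

\begin{proof}
In this proof the constants $c,C$ do not depend on $M$ or $\epsilon$. Write $\Delta_{il}=\E h(\alpha_i',\alpha_l')-h(\alpha_i,\alpha_l)$, so that the left side is $A\sum_{i\ne l}\Delta_{il}$. Put $g=1+\gamma/A$. By Lemma~\ref{lemma: norm} and \eqref{eq: variance},
\begin{equation}\label{eq: g}
g\le4(1+V/A^2),\qquad \frac{\sigma}{n}\le\frac{gw^2}{M^2},\qquad \sum_iv_i\le\frac{2gw^2}{M^2}.
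\end{equation}
Since $\gamma\ge\Gamma_A(\alpha)\ge A/8$, every opinion with $\alpha_i<A/10$ has $p_i\le\alpha_i$. Consequently $\chi(p_i)\le\chi(\alpha_i)$ for all $i$. Let $B=\{i:\alpha_i\ge A/40\}$, so that $|B|\le40/A$.

\smallskip
\emph{Pairs with a member outside $B$.} If $i\notin B$, then $\chi(\alpha_i')>0$ requires $\xi_i>A/40$. At most $20/A$ opinions $l$ have $\chi(\alpha'_l)>0$. By Chebyshev's inequality, these pairs contribute at most
\begin{equation}\label{eq: small}
2A\cdot\frac{20}{A}\,L(0)\sum_{i}\frac{1600\,v_i}{A^2}\le Cg\,L(0)\frac{w^2}{A^2}\le Cg\epsilon.
\end{equation}

\emph{A crude bound for pairs in $B$.} By \eqref{eq: mean}, $|p_i-p_l|\ge(1-\gamma)|\alpha_i-\alpha_l|$. The function $L$ decreases in $|x|$ and satisfies $L(sx)\le L(x)+2\log(1/s)$ for $0<s\le1$. Since $\gamma\le5/6$, we obtain $h(p_i,p_l)\le h(\alpha_i,\alpha_l)+12\gamma$. A second order Taylor expansion around $(p_i,p_l)$, together with \eqref{eq: derivatives}, gives
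\begin{equation}\label{eq: crude}
\Delta_{il}\le12\gamma+C(v_i+v_l)/w^2.
\end{equation}
Summing over pairs in $B$ and adding \eqref{eq: small} yields $\E\cE(\alpha')-\cE(\alpha)\le Cg$. By \eqref{eq: g}, this proves the lemma when $V>\epsilon A^2$, for any $c_1\le1$ and a suitable $C_1=C_1(\epsilon)$.

\smallskip
\emph{The nearly tied case.} Suppose from now on that $V\le\epsilon A^2$. Lemma~\ref{lemma: norm} gives $0.124A\le\bar u<A/2$ and $\bar u\le\gamma\le\bar u+A/1000$. In particular $\gamma\le A$ and $g\le2$. Let
\[ I=\{i:|\alpha_i-\bar u|\le A/100\}\subseteq B,\qquad J=B\setminus I. \]
Every $i\notin I$ has $|u_i-\bar u|>A/100$. By Lemma~\ref{lemma: norm},
\[ \sum_{i\notin I}\alpha_i\le10^4\epsilon\le0.01,\qquad \sum_{i\notin I}\alpha_i^2\le 10^4\epsilon A+4\epsilon A. \]
Hence $|J|\le C\epsilon/A$, and $\sum_{i\in J}v_i\le C\epsilon w^2$ by \eqref{eq: variance}. It follows from \eqref{eq: g} and \eqref{eq: crude} that the pairs in $B$ with a member in $J$ contribute at most $C\epsilon$.

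It remains to treat pairs in $I$. For $i,l\in I$ we have
\[ 0.114A\le\alpha_i\le0.51A,\qquad p_i\ge0.11A,\qquad 1+A/10\le1+\alpha_i+\alpha_l-\gamma\le3. \]
Moreover $|I|\ge0.99/(0.51A)$, which exceeds both $1$ and $1/A$. So $|I|-1\ge|I|/2\ge1/(2A)$, and $I$ contains at least $1/(2A^2)$ ordered pairs. Fix one such pair. We claim that
\begin{equation}\label{eq: pair variance}
\frac{cA}{M^2}\le\frac{\Var(\xi_i-\xi_l)}{w^2}\le\frac{8A}{M^2},\qquad \frac{\E|\xi_i|^3+\E|\xi_l|^3}{w^3}\le\frac{CA}{M^3}.
\end{equation}
The upper bounds follow from $v_i,v_l\le2\kappa A/n$, from \eqref{eq: moments}, and from $nw\ge M$. For the lower bound, a vertex that ends the update with opinion $i$ with probability $q$ contributes at least $q(1-q)/n^2$ to the variance. In 3-Majority, all $n$ vertices have $q=p_i\ge0.11A$ and $1-q\ge\sum_{j\in I\setminus\{i\}}p_j\ge c$. In 2-Choices, the $n\alpha_i\ge cnA$ vertices of opinion $i$ have $q\ge1-\gamma\ge1/6$ and $1-q\ge\sum_{j\in I\setminus\{i\}}\alpha_j^2\ge cA$. In both cases the variance is at least $c\kappa A/n$, as claimed.

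Put $x=\alpha_i-\alpha_l$ and $y=p_i-p_l$, so that $(1+A/10)|x|\le|y|\le3|x|\le A$. The cutoffs equal $1$ at $\alpha_i,\alpha_l$ and in a neighborhood of $p_i,p_l$. A third order Taylor expansion gives
\[ \Delta_{il}\le L(y)-L(x)+\tfrac12L''(y)\Var(\xi_i-\xi_l)+CA/M^3. \]
If $|y|\le w/2$, the noise separates the pair. Indeed $L(y)\le L(x)$ and
\[ L''(y)\le\frac{2}{A^2}-\frac{2(w^2-y^2)}{(w^2+y^2)^2}\le-\frac{1}{2w^2}, \]
so $\Delta_{il}\le-cA/M^2+CA/M^3$. If $|y|>w/2$, the drift separates it. In this case $|x|\ge w/6$, and for $w/6\le z\le A$ we have
\[ -zL'(z)=\frac{2z^2}{w^2+z^2}\cdot\frac{A^2}{w^2+A^2+z^2}\ge\frac1{60}. \]
Therefore $L(y)-L(x)\le-\frac1{60}\log(1+A/10)\le-cA$, and $\Delta_{il}\le-cA+CA/M^2$.

Choose $M$ large enough that $\Delta_{il}\le-cA/M^2$ in both cases. The pairs in $I$ then contribute at most $-c/M^2$, and all other pairs contribute at most $C\epsilon$. Taking $\epsilon$ small in terms of $M$ completes the proof.
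\end{proof}

\subsection{Climbing the Scales}
From here on $M$ and $\epsilon$ are fixed, and $c,C$ may depend on them. We now bring in the adversary.

\begin{lemma}\label{lemma: doubling}
There are absolute constants $c_2,C_2>0$ such that the following holds. Suppose $w\le\epsilon A$, $f\le c_2w$ and $\Gamma_A(\tilde\alpha_0)\ge A/4$. Then with probability at least $1-2n^{-30}$, we have $\Gamma_A(\tilde\alpha_t)\ge A/2$ for some
\[ t\le T_A:=\big\lceil C_2\big(A^{-1}\log(A/w)+\log n\big)\big\rceil. \]
\end{lemma}

\begin{proof}
Let $\tau$ be the first time that $\tilde\alpha_t$ is not at scale $A$. We show that $\tau\le T_A$, and then that the exit is upward.

Let $\Theta=\cE-\frac{C_1+c_1}{2A^2}\,\Gamma_A$. At scale $A$, Lemmas~\ref{lemma: norm} and~\ref{lemma: energy} give
\[ \E\Theta(\alpha')-\Theta(\alpha)\le-c_1(1+V/A^2). \]
The function $\Theta$ is $(C/w)$-Lipschitz, and $|\Theta|\le CA^{-1}\log(A/w)$ everywhere. Since $nw\ge1$, Lemma~\ref{lemma: step} applies with a small absolute constant $\theta$. Using \eqref{eq: g},
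\[ \log\E e^{\theta(\Theta(\tilde\alpha)-\Theta(\alpha))}\le(-\theta c_1+C\theta^2)(1+V/A^2)+C\theta f/w\le-\theta c_1/4, \]
provided $\theta$ and $c_2$ are small. Thus $\exp\big(\theta\Theta(\tilde\alpha_{t\wedge\tau})+\theta c_1(t\wedge\tau)/4\big)$ is a supermartingale. For $C_2$ large we get
\[ \Prob(\tau>T_A)\le\exp\big(2\theta\sup|\Theta|-\theta c_1T_A/4\big)\le n^{-30}. \]

Next apply Lemma~\ref{lemma: step} to $-\Gamma_A$ with $b=2A$ and $\theta'=n^{1/4}/A$. At scale $A$,
\[ \log\E e^{-\theta'(\Gamma_A(\tilde\alpha)-\Gamma_A(\alpha))}\le-2\theta'V+\frac{4\sigma}{\sqrt n}+2n^{1/4}f\le\frac{4\kappa}{\sqrt n}+2n^{1/4}f=:\rho. \]
For 2-Choices, the last inequality uses $\sigma=\gamma\le A/2+4V/A$.

We have $A^{-1}\log(A/w)\le1/w$ and $w\log n\le1$, so $wT_A\le C$. Hence $fT_A\le1/32$ after decreasing $c_2$ if necessary. Also $\kappa T_A\le C\sqrt n$. This follows from $T_A\le C/w$ for 3-Majority and from $AT_A\le C\log n$ for 2-Choices. Therefore $\rho T_A\le C+n^{1/4}/16$. Applying optional stopping to $\exp\big(-\theta'\Gamma_A(\tilde\alpha_{t\wedge\tau})-\rho(t\wedge\tau)\big)$ gives
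\[ \Prob\big(\tau\le T_A,\ \Gamma_A(\tilde\alpha_\tau)<A/8\big)\le\exp\big(\rho T_A-\theta'A/8\big)\le e^{C-n^{1/4}/16}\le n^{-30}. \qedhere \]
\end{proof}

For 3-Majority, the condition $w\le\epsilon A$ excludes scales below order $1/\sqrt n$. There the noise alone drives the truncated norm upward.

\begin{lemma}\label{lemma: start}
Consider 3-Majority with $w/\epsilon\le A\le2w/\epsilon$ and $F\le c\sqrt n$ for a small enough $c$. From any configuration, with probability at least $1-n^{-30}$, we have $\Gamma_A(\tilde\alpha_t)\ge A/2$ for some $t\le C\sqrt n$.
\end{lemma}

\begin{proof}
Suppose $\Gamma_A(\alpha)<A/2$. Since $\bar u<A/2$, the opinions with $\alpha_i\le3A/4$ have total frequency at least $1/3$. Each of them has $\alpha_i/2\le p_i\le4A/5$, because $\gamma\le1/2$ and $A=o(1)$. For such an opinion,
\[ \psi_A(\alpha_i')-\psi_A(p_i)-\psi_A'(p_i)\xi_i=\xi_i^2-(\alpha_i'-A)_+^2\ge\xi_i^2-25\xi_i^4/A^2. \]
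We have $v_i=p_i(1-p_i)/n$ and $nA\to\infty$. By \eqref{eq: moments}, the right side has expectation $(1-o(1))p_i/n\ge\alpha_i/(4n)$. Using Jensen's inequality for the remaining opinions,
\[ \E\Gamma_A(\alpha')\ge\Gamma_A(p)+\frac1{12n}\ge\Gamma_A(\alpha)+\frac1{12n}. \]
Take $c$ small enough that $2AF\le1/100$. Lemma~\ref{lemma: step}, applied to $-\Gamma_A$ with $\theta=1/(100A^2)$, gives
\[ \log\E e^{-\theta(\Gamma_A(\tilde\alpha)-\Gamma_A(\alpha))}\le\frac\theta n\Big(-\frac1{12}+\frac1{25}+2AF\Big)\le-\frac{\theta}{30n}. \]
Since $0\le\Gamma_A\le2A$, the probability that $\Gamma_A$ stays below $A/2$ for $\lceil90nA\rceil$ rounds is at most $e^{2\theta A-3\theta A}=e^{-1/(100A)}\le n^{-30}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: consensus}]
We use the scales $\frac43\cdot2^{-j}$ for integers $j\ge0$. Let $A_0$ be the largest of them that is at most $4/k$, so that $A_0>2/k$. By convexity, $\Gamma_{A_0}(\tilde\alpha_0)\ge k\psi_{A_0}(1/k)\ge\min\{1/k,A_0\}\ge A_0/4$.

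For 2-Choices with $c$ small, the assumptions $k\le cn$ and $F\le c\sqrt{n/k}$ give $w\le\epsilon A$ and $f\le c_2w$ at every scale $A\ge A_0$. For 3-Majority, $f\le c_2w$ at every scale. If $w\le\epsilon A_0$ fails, then $k\ge c\sqrt n$. In that case we replace $A_0$ by the smallest scale with $w\le\epsilon A_0$ and first wait for the time given by Lemma~\ref{lemma: start}.

Now apply Lemma~\ref{lemma: doubling} successively at the scales $A_0,2A_0,\dots,4/3$. This is possible because $\Gamma_A\ge A/2$ implies $\Gamma_{2A}\ge(2A)/4$. There are $O(\min\{k,\log n\})$ scales, and the total time is
\[ O\big(A_0^{-1}\log(A_0/w_0)+\min\{k,\log n\}\log n\big), \]
where $w_0$ is the width at scale $A_0$. This is $O(k\log n)$ for both dynamics. For 3-Majority it is also $O(\sqrt n)$, since $A_0^{-1}\log(A_0/w_0)\le1/w_0$. At the end $\gamma\ge2/3$, so some opinion has frequency at least $2/3$.

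The rest is standard. Let $Y=ny$ be the number of vertices that do not hold this opinion. From \eqref{eq: mean} and $\gamma\le(1-y)^2+y^2$, their number after an uncorrupted update is a sum of independent Bernoulli variables with mean
\[ \mu\le n(3y^2-2y^3). \]
By a Chernoff bound it is at most $1.05\mu+C\log n$, except with probability $n^{-30}$. Assume that this bound holds in every round up to time $n^{10}$.

If $y\le2/5$, then $\mu\le0.88Y$, and the next value of $Y$ is at most $0.93Y+F+C\log n$. So $y$ remains below $2/5$, and after $O(\log n)$ rounds $Y\le15(F+C\log n)+1\le\sqrt n$. From then on $\mu\le3$, which gives $Y\le F+C\log n$ in all later rounds.

Finally, suppose $F=0$. Each round started from $Y\le C\log n$ produces $Y=0$ except with probability $O(\log^2n/n)$, and this state is absorbing. Twelve more rounds therefore suffice, except with probability $n^{-11}$. A union bound finishes the proof.
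\end{proof}

\section{Polarization by Feedback}
We next show that a constant factor more corruption allows the adversary to preserve a tie. As in~\cite{CMMS}, it pushes against the current imbalance. Undoing all of the noise in every round would be too expensive. Instead the adversary cancels the accumulated imbalance over a block of order $k$ rounds, which is the time the imbalance needs to grow by a constant factor.

In this section $\kappa=1$ for 3-Majority and $\kappa=1/k$ for 2-Choices. A configuration is \emph{balanced} if it has $k$ opinions, each held by $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ vertices.

\begin{theorem}\label{thm: polarization}
There are absolute constants $c,C>0$ with the following property. Suppose $k\ge2$, $\kappa k^2\log n\le cn$ and
\[ F\ge C\sqrt{\kappa n\Big(1+\frac{\log n}{k}\Big)}. \]
Starting from a balanced configuration, there is an adversary that, with probability at least $1-n^{-10}$, keeps every count between $n/(2k)$ and $3n/(2k)$ for $n^{10}$ rounds. It uses only the initial opinions.
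\end{theorem}

\begin{remark}
For 3-Majority, taking $\lceil\log n\rceil$ opinions gives an attack with $F=O(\sqrt n)$ against every bound $k\ge\log n$ on the number of opinions. For 2-Choices the hypothesis on $k$ reads $k\le cn/\log n$.
\end{remark}

\begin{proof}
Let $X$ be the vector of counts and $m$ its initial value. Put $D=X-m$ and $z_i=X_i-n/k$. If $k<24$, the adversary restores $m$ after every update. By \eqref{eq: mean} and Hoeffding's inequality, this takes $O(\sqrt{n\log n})\le F$ changes per round, except with probability $n^{-30}$. So assume $k\ge24$.

Call the configuration \emph{good} if $\|z\|_\infty\le n/(2k)$. Then $\alpha_i\le2/k$, $\gamma\le2/k$, and
\[ 0\le\gamma-\frac1k=\frac{\|z\|_2^2}{n^2}\le\frac{\|z\|_1}{kn}. \]
The drift $\beta_i=n\alpha_i(\alpha_i-\gamma)$ of the $i$th count thus satisfies $|\beta_i|\le\frac2k(|z_i|+\|z\|_1/k)$. Hence
\begin{equation}\label{eq: slow drift}
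\|\beta\|_q\le\frac4k\|z\|_q\qquad\text{for }q\in\{1,\infty\}.
\end{equation}
For a large absolute constant $C_3$, set
\[ W_1=C_3\sqrt{\kappa nk(k+\log n)},\qquad W_\infty=C_3\sqrt{\kappa n\log n}. \]
When $c$ is small, the hypothesis on $k$ gives $\kappa n\ge\log n$ and $3W_\infty\le n/(2k)$. In particular $\|z-D\|_q\le W_q$ for both values of $q$.

Divide time into blocks of $\tau=\lfloor k/24\rfloor$ rounds. We maintain the invariant that $\|D\|_q\le W_q$ for $q\in\{1,\infty\}$ at the start of each block. At that time the adversary lists $\|D\|_1/2$ single-vertex moves, from opinions with a surplus to opinions with a deficit, that together cancel $D$. It carries them out during the block, at most $\lceil W_1/(2\tau)\rceil\le F$ per round. After $s$ rounds of the block,
\begin{equation}\label{eq: block}
D(s)=R(s)+\sum_{r<s}\beta(r)+N(s).
\end{equation}
Here $N$ is the martingale of accumulated noise, and $R(s)$ is the part of $D(0)$ not yet cancelled. Thus $|R_i(s)|\le|D_i(0)|$ and $R(\tau)=0$.

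Stop $N$ if the configuration ceases to be good. Reveal the updates one vertex at a time. For $a\in\{\pm1\}^k$, the martingale $\langle a,N\rangle$ has increments at most $2$ and total conditional variance at most $8\kappa nk$ over the block. By \eqref{eq: variance}, each coordinate of $N$ has increments at most $1$ and total conditional variance at most $8\kappa n$. Freedman's inequality~\cite{Freedman} states that a martingale started at $0$, with increments bounded by $2$ and total conditional variance at most $S$, exceeds $\sqrt{2S\ell}+2\ell$ at some time with probability at most $e^{-\ell}$. We apply it with $\ell=k+30\log n$ to the $2^k$ sign vectors, and with $\ell=30\log n$ to the $2k$ signed coordinates. For $C_3$ large, with probability at least $1-3n^{-29}$,
\[ \|N(s)\|_q\le W_q/2\qquad\text{for all }s\le\tau\text{ and }q\in\{1,\infty\}. \]

On this event we prove $\|z(s)\|_q\le3W_q$ by induction on $s$. If it holds at all earlier times, those configurations are good, and \eqref{eq: slow drift} bounds the sum in \eqref{eq: block} by $\tau\cdot\frac4k\cdot3W_q\le W_q/2$. Hence $\|D(s)\|_q\le2W_q$ and $\|z(s)\|_q\le3W_q$. In particular all counts stay positive, so the planned moves are feasible. Since $R(\tau)=0$, we also get $\|D(\tau)\|_q\le W_q$, which restores the invariant. A union bound over the blocks completes the proof.
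\end{proof}

\section{Invented Opinions}
Theorem~\ref{thm: consensus} does not say which opinion wins. Call an opinion \emph{invented} if no vertex holds it initially. We finish by showing that invented opinions remain a small minority when $F$ is small compared with $n/k^2$.

\begin{theorem}\label{thm: validity}
Start either dynamics with at most $k$ opinions, where $2\le k\le\frac1{32}\sqrt{n/\log n}$, and suppose $F\le n/(32k^2)$. For every adversary, with probability at least $1-n^{-10}$, at most $n/(4k)$ vertices hold invented opinions at every time up to $n^{10}$.
\end{theorem}

\begin{proof}
Let $Z_t$ be the number of such vertices and let $\theta=1/(4k)$. Let $\tau$ be the first time that $Z_t>\theta n$. For $t<\tau$ we have $\gamma\ge(1-\theta)^2/k\ge3\theta$. By \eqref{eq: mean}, the number of invented opinions after the next uncorrupted update, counted with multiplicity, is a sum of independent Bernoulli variables with mean at most $Z_t(1+\theta-\gamma)\le Z_t(1-2\theta)$. Since $(e^\theta-1)(1-2\theta)\le\theta(1-\theta)$,
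\[ \E\big[e^{\theta Z_{t+1}}\mid\text{the past}\big]\le e^{\theta F}\big(e^{\theta Z_t}\big)^{1-\theta}\qquad\text{on }\{t<\tau\}. \]
Put $a_t=\E[e^{\theta Z_t}\mathbf 1_{\{\tau\ge t\}}]$. Jensen's inequality gives $a_{t+1}\le e^{\theta F}a_t^{1-\theta}$. As $a_0=1$, it follows that $a_t\le e^F$ for all $t$. Therefore
\[ \Prob(\tau=t)\le e^{F-\theta^2n}\le e^{-n/(32k^2)}\le n^{-30}, \]
and we conclude by summing over $t\le n^{10}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} L.~Becchetti, A.~Clementi and E.~Natale. Consensus dynamics: an overview. \emph{ACM SIGACT News} 51(1), 2020.

\bibitem{BCNPT} L.~Becchetti, A.~Clementi, E.~Natale, F.~Pasquale and L.~Trevisan. Stabilizing consensus with many opinions. In \emph{SODA}, 2016.

\bibitem{BCEKMN} P.~Berenbrink, A.~Clementi, R.~Els\"asser, P.~Kling, F.~Mallmann-Trenn and E.~Natale. Ignore or comply? On breaking symmetry in consensus. In \emph{PODC}, 2017.

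\bibitem{CMMS} B.~Chin, A.~Moitra, E.~Mossel and C.~Sandon. The power of an adversary in Glauber dynamics. arXiv preprint, 2023.

\bibitem{CMRSS} C.~Cooper, F.~Mallmann-Trenn, T.~Radzik, N.~Shimizu and T.~Shiraga. Asynchronous 3-Majority dynamics with many opinions. In \emph{SODA}, 2025.

\bibitem{DA} N.~D'Archivio. Consensus time in 3-Majority and 2-Choices is determined by the maximum initial opinion density. arXiv:2606.11778, 2026.

\bibitem{DGMSS} B.~Doerr, L.~A. Goldberg, L.~Minder, T.~Sauerwald and C.~Scheideler. Stabilizing consensus with the power of two choices. In \emph{SPAA}, 2011.

\bibitem{Freedman} D.~A. Freedman. On tail probabilities for martingales. \emph{Annals of Probability} 3(1), 1975.

\bibitem{GL} M.~Ghaffari and J.~Lengler. Nearly-tight analysis for 2-choice and 3-majority consensus dynamics. In \emph{PODC}, 2018.

\bibitem{Hajek} B.~Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. \emph{Advances in Applied Probability} 14(3), 1982.

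\bibitem{SS} N.~Shimizu and T.~Shiraga. 3-Majority and 2-Choices with many opinions. In \emph{PODC}, 2025.

\end{thebibliography}

\end{document}
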